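\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{\textbf{The endomorphisms of Higman's group, via trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using an action on a CAT(0) square complex, Martin proved that every non-trivial endomorphism of Higman's group is an automorphism, and determined all the automorphisms. We give a short proof that needs only Higman's description of the group as an amalgam and elementary facts about fixed points in trees. The same method recovers Martin's Tits alternative, the absence of $\bbZ^2$ subgroups, and the algebraic description of the $1$-skeleton of the square complex.
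\end{abstract}

\medskip

For integers $m_i\geq 2$, $i\in\bbZ/4\bbZ$, consider the group
$$H:=\langle a_i,\ i\in\bbZ/4\bbZ \mid a_ia_{i+1}a_i^{-1}=a_{i+1}^{m_i},\ i\in\bbZ/4\bbZ\rangle .$$
When every $m_i$ equals $2$, this is Higman's group \cite{Higman}. Let $K\leq \mathrm{Aut}(H)$ be the group of rotations $a_i\mapsto a_{i+k}$, where $k$ satisfies $m_{i+k}=m_i$ for all $i$. The purpose of this article is to give a simple proof of the following rigidity theorem of Martin \cite[Theorems B and C, Corollary D, Proposition 3.10]{Martin}.

\begin{thmA}[Martin]
Every non-trivial endomorphism of $H$ is an automorphism, and the natural map $H\rtimes K\to \mathrm{Aut}(H)$ is an isomorphism.
\end{thmA}

Thus $H$ is hopfian and co-hopfian. The outer automorphism group of Higman's group is $\bbZ/4\bbZ$, and for $(m_i)=(2,3,5,7)$ all non-trivial endomorphisms are inner.

Martin's proof starts from the developability of non-positively curved squares of groups \cite[Chapter II.12]{BH}, which provides a CAT(0) square complex $X$. Bridson's semisimplicity theorem \cite{Bridson} then locates the Baumslag--Solitar subgroups, and distortion is used to turn an endomorphism into a combinatorial self-map of $X$. Escalier--Horbez \cite[Section 17.1]{EH} follow the same argument for Higman groups on more generators. Horbez--Huang \cite{HH} compute the automorphism groups of generalised Higman groups on at least five generators as a consequence of measure equivalence rigidity; see \cite{SV} for recent applications of these computations. We know of no proof of Theorem A that avoids the complex $X$.

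The proof below uses no non-positive curvature, no distortion and no classification of Baumslag--Solitar subgroups. It works directly with the images of the four generators. Write $x\to y$ if $y\neq 1$ and $xyx^{-1}=y^n$ for some $n\geq 2$.

\begin{thmB}
If $x_0\to x_1\to x_2\to x_3\to x_0$ in $H$, then there are $g\in H$ and $k\in\bbZ/4\bbZ$ such that $x_i\in g\gen{a_{i+k}}g^{-1}$ for all $i$.
\end{thmB}

The idea is as follows. In the tree of Higman's splitting, the fixed point sets of the $x_i$ are four subtrees, each meeting the next. This forces two opposite elements, say $x_0$ and $x_2$, into an edge group, which is free. That free group acts with trivial edge stabilisers on the tree of $\gen{a_0,a_1,a_2}$, and this leaves only one possible position for $x_0,x_1,x_2$, up to conjugacy.

Several ingredients are borrowed. The splittings are Higman's. Lemma \ref{lem:centre} is a version for trees of \cite[Corollary 2.3 and Lemma 2.4]{Martin}, and Martin credits the proof of the latter to Allcock. The final comparison of exponents corresponds to \cite[Lemma 3.9]{Martin}. Applying Helly's property to fixed subtrees is an idea of Serre \cite[I.6.5]{Serre}, and the fact that a $4$-cycle of subtrees has a chord is classical \cite{Gavril}. A subtree like the one in Proposition \ref{prop:three} appears in Dunwoody's discussion of Higman's group \cite{Dunwoody}. The endomorphisms of the related Baumslag--Gersten group were found by combinatorial methods by Brunner \cite{Brunner}; see also \cite{Lishak}. What is new here is the combination of these ingredients in Proposition \ref{prop:three} and in the proof of Theorem B.\\

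The same trees give the other group-theoretic results of \cite{Martin}. Put $B_i:=\gen{a_i,a_{i+1}}$.

\begin{thmC}[{\cite[Theorems E and F]{Martin}}]
A non-cyclic subgroup of $H$ with no non-abelian free subgroup is conjugate into some $B_i$. In particular, $\bbZ^2$ does not embed in $H$.
\end{thmC}

The original proof uses disc diagrams, the Flat Torus Theorem and a theorem of Sageev--Wise. Guirardel observed that a weaker alternative follows from Higman's splitting, the remaining difficulty being to exclude $\bbZ^2$ (see the introduction of \cite{Martin}). We do this by moving Martin's maximal exponent argument \cite[Proposition 4.15]{Martin} from a flat to a line in a tree.

The directed $1$-skeleton $X^{(1)}$ has the cosets $gB_i$ as vertices, and each coset $g\gen{a_i}$ is an edge from $gB_{i-1}$ to $gB_i$. Let $\Gamma_{\mathrm{dist}}$ be the following directed graph. Its vertices are the subgroups of $H$ that are maximal among those isomorphic to some $BS(1,n)$, $n\geq2$. It has an edge from $U$ to $V$ when $U\cap V$ is distorted in $U$ and undistorted in $V$.

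\begin{thmD}[{\cite[Theorem A]{Martin}}]
Sending each vertex to its stabiliser defines an equivariant isomorphism from $X^{(1)}$ to $\Gamma_{\mathrm{dist}}$.
\end{thmD}

We do not revisit the construction of flats in $X$ given in \cite{Martin}.\\

Section \ref{sec:prelim} sets up the trees, and Section \ref{sec:morphisms} proves Theorems A and B. Section \ref{sec:subgroups}, which is not needed for these two theorems, proves Theorems C and D.

\section{Preliminaries}\label{sec:prelim}

\subsection{Higman's splittings}

We build $H$ in three stages, as in \cite{Higman}. First let $B_i=\langle a_i,a_{i+1}\mid a_ia_{i+1}a_i^{-1}=a_{i+1}^{m_i}\rangle$. This is the group of affine maps $t\mapsto m_i^kt+r$ with $k\in\bbZ$ and $r\in\bbZ[1/m_i]$, where
$$a_i(t)=m_it,\qquad a_{i+1}(t)=t+1 .$$
The subgroup $\gen{a_i}$ is the stabiliser of $0$, so it is malnormal in $B_i$ and contains no non-trivial translation. Next let
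$$L_i:=B_{i-1}*_{\gen{a_i}}B_i,\qquad F_i:=\gen{a_{i-1},a_{i+1}}\leq L_i .$$
Both $\gen{a_{i-1}}$ and $\gen{a_{i+1}}$ meet $\gen{a_i}$ trivially. By the normal form theorem for amalgams \cite[I.1.2]{Serre}, $F_i$ is therefore free on these two generators, and
\begin{equation}\label{eq:F}
F_i\cap B_{i-1}=\gen{a_{i-1}},\qquad F_i\cap B_i=\gen{a_{i+1}} .
\end{equation}
Finally, identifying $F_i$ with $F_{i+2}$ and comparing presentations gives
$$H=L_i*_{F_i}L_{i+2}.$$
So all these groups embed in $H$, and $H$ is torsion-free.

Let $S_i$ and $T_i=T_{i+2}$ be the Bass--Serre trees of these splittings of $L_i$ and $H$ respectively. Their vertices and edges are the cosets of the factors and of the amalgamated subgroup.

\subsection{Arrows and fixed points}

All our groups are torsion-free, so $x\to y$ implies $x\neq1$. If $x\to y$ and a homomorphism $\varphi$ does not kill $y$, then $\varphi(x)\to\varphi(y)$; in particular $\varphi$ does not kill $x$.

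\begin{lem}\label{lem:BS}
There are no elements $x\to y\to z$ in $B_i$.
\end{lem}

\begin{proof}
Both $y$ and $z$ are conjugate to proper powers of themselves, so they have slope $1$. They are thus translations and commute, which contradicts $y\to z$.
\end{proof}

We use the following standard facts about actions without inversion on trees \cite[I.6]{Serre}. An element $g$ is \emph{elliptic} if its translation length is $0$. In that case $\Fix(g)$ is a non-empty subtree, and it contains the midpoint of $[v,gv]$ for every vertex $v$. Translation length is invariant under conjugation, and is multiplied by $n$ on taking $n$-th powers. Finitely many subtrees that meet pairwise have a common vertex (Helly's property). A subtree that meets two disjoint subtrees contains the shortest segment joining them.

\begin{lem}\label{lem:tree}
Let $x\to y$ in a group acting on a tree. Then $y$ is elliptic and $\Fix(y)\subset x\Fix(y)$. If $x$ is elliptic too, then $x$ and $y$ fix a common vertex.
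\end{lem}

\begin{proof}
Write $xyx^{-1}=y^n$ with $n\geq 2$. Since $y$ and $y^n$ have the same translation length, $y$ is elliptic, and $\Fix(y)\subset\Fix(y^n)=x\Fix(y)$. So for $v\in\Fix(y)$, the segment $[v,x^{-1}v]$ lies in $\Fix(y)$. If $x$ is elliptic, it fixes the midpoint of this segment.
\end{proof}

\section{Rigidity of the morphisms}\label{sec:morphisms}

\subsection{Three generators}\label{sec:three}

Fix $i$, and write $a,b,c$ for $a_{i-1},a_i,a_{i+1}$. Put
$$P=\gen{a,b},\qquad Q=\gen{b,c},\qquad L=L_i=P*_{\gen b}Q,\qquad F=F_i=\gen{a,c},\qquad S=S_i.$$
Let $e$ be the edge of $S$ joining $P$ and $Q$. We call the cosets of $P$ and $Q$ the $P$-vertices and $Q$-vertices. Let $\pi\colon L\to P$ be the retraction that kills $c$.

\begin{lem}\label{lem:free}
A non-trivial element of $F$ fixes no edge of $S$.
\end{lem}

\begin{proof}
A non-trivial element that fixes an edge is conjugate to a power of $b$, so $\pi$ sends it to a non-trivial translation. But $\pi(F)=\gen a$.
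\end{proof}

\begin{lem}\label{lem:centre}
Let $y\in L$ be non-trivial and elliptic. Then $\Fix(y)$ consists either of a single $Q$-vertex, or of one $P$-vertex together with some of the edges at it. Call this vertex the \emph{centre} of $y$. If $x\to y$ in $L$, then $x$ fixes the centre of $y$.
\end{lem}

\begin{proof}
Since $\gen b$ is malnormal in $Q$, the element $y$ fixes at most one edge at each $Q$-vertex. So the subtree $\Fix(y)$ contains at most one $P$-vertex, which gives the first claim. The second follows from $\Fix(y)\subset x\Fix(y)$.
\end{proof}

\begin{prop}\label{prop:three}
Let $x\to y\to z$ in $L$. Then $y$ is conjugate in $L$ to a power of $b$. If moreover $x,z\in F$, then there is $g\in F$ such that
$$x\in g\gen ag^{-1},\qquad y\in g\gen bg^{-1},\qquad z\in g\gen cg^{-1}.$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:tree}, $y$ and $z$ are elliptic. Let $u$ and $v$ be their respective centres. By Lemma \ref{lem:centre}, $x$ and $y$ fix $u$, while $y$ and $z$ fix $v$. Lemma \ref{lem:BS} gives $u\neq v$. Thus $y$ fixes a vertex $v$ other than its centre $u$, so $u$ is a $P$-vertex and $v$ is adjacent to it. Writing $[u,v]=ge$ with $g\in L$, we get
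$$x\in gPg^{-1},\qquad y\in g\gen bg^{-1},\qquad z\in gQg^{-1}.$$

Suppose now that $x,z\in F$. The union $Fe$ of the $F$-translates of $e$ is a subtree, because $a$ and $c$ each fix an endpoint of $e$. As $x$ preserves $Fe$ and fixes $u$, it fixes the shortest path from $u$ to $Fe$. By Lemma \ref{lem:free} this path is a point, so $u\in Fe$. In the same way $v\in Fe$. We may therefore choose $g\in F$, and \eqref{eq:F} completes the proof.
\end{proof}

\begin{cor}\label{cor:generator}
Let $p\neq0$. The only vertex of $T_i$ fixed by $a_i^p$ is $L_i$. If $x\to a_i^p$ in $H$, then $x\in B_{i-1}$.
\end{cor}

\begin{proof}
The edges of $T_i$ at the vertex $L$ have stabilisers $gFg^{-1}$ with $g\in L$. By Lemma \ref{lem:free}, none of these contains $b^p$, which proves the first claim. If $x\to b^p$, then $x$ fixes the vertex $L$ by Lemma \ref{lem:tree}, so $x\in L$. It then fixes the centre of $b^p$ in $S$, which is $P$.
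\end{proof}

\subsection{Four generators}

\begin{proof}[Proof of Theorem B]
We are free to conjugate the $x_i$ simultaneously, to renumber them cyclically, and to renumber cyclically the $a_i$ together with the $m_i$. Let $Y_i$ be the fixed point set of $x_i$ in $T_1$. By Lemma \ref{lem:tree}, each $Y_i$ is a subtree that meets $Y_{i+1}$.

\medskip
\noindent\textbf{Step 1: the four subtrees have no common vertex.} Otherwise we may assume that all the $x_i$ lie in $L_1$. By Proposition \ref{prop:three}, $x_1$ is conjugate in $L_1$ to a power of $a_1$, so the retraction $\pi\colon L_1\to B_0$ does not kill it. Hence $\pi(x_3)\to\pi(x_0)\to\pi(x_1)$, contradicting Lemma \ref{lem:BS}.

\medskip
\noindent\textbf{Step 2: placing three elements.} By Helly's property, two of the subtrees are disjoint, and we may assume that they are $Y_1$ and $Y_3$. The shortest segment from $Y_1$ to $Y_3$ is then contained in both $Y_0$ and $Y_2$. We may assume that it starts at the vertex $L_1$ and that its first edge is $F_1$. Thus $x_1\in L_1$ and $x_0,x_2\in F_1$. By Proposition \ref{prop:three}, after a further conjugation,
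$$x_0\in\gen{a_0},\qquad x_1\in\gen{a_1},\qquad x_2\in\gen{a_2}.$$

\noindent\textbf{Step 3: the fourth element.} Since $x_3\to x_0$, Corollary \ref{cor:generator} gives $x_3\in B_3\subset L_0$. By Lemma \ref{lem:tree}, $x_2$ and $x_3$ fix a common vertex of $T_2$, and by Corollary \ref{cor:generator} this vertex is $L_2$. As $L_0\cap L_2=F_0$, we conclude from \eqref{eq:F} that $x_3\in B_3\cap F_0=\gen{a_3}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $f$ be a non-trivial endomorphism. If $f(a_{i+1})\neq1$, then $f(a_i)\to f(a_{i+1})$ and $f(a_i)\neq1$. So the four elements $f(a_i)$ satisfy the hypothesis of Theorem B. After composing $f$ with an inner automorphism, we have $f(a_i)=a_{i+k}^{p_i}$ for some $k$ and some non-zero integers $p_i$. The image of the $i$-th relation is an equality between translations in $B_{i+k}$, namely
$$m_{i+k}^{p_i}\,p_{i+1}=m_i\,p_{i+1}.$$
Hence $p_i\geq1$ and $m_i=m_{i+k}^{p_i}\geq m_{i+k}$. Summing over $i$ shows that these inequalities are all equalities. So every $p_i$ equals $1$, and $f\in K$.

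It remains to see that $H\rtimes K\to\mathrm{Aut}(H)$ is injective. Suppose that $ga_{i+k}g^{-1}=a_i$ for all $i$. In $T_0$, the element $a_0$ fixes only the vertex $L_0$. On the other hand, each of $a_1,a_2,a_3$ fixes the vertex $L_2$, which is not in the orbit of $L_0$. So none of them is conjugate to $a_0$, and $k=0$. Now $g$ commutes with $a_1$ and $a_3$, so it fixes the vertices $L_1$ and $L_3$ of $T_1$ by Corollary \ref{cor:generator}. It is therefore a central element of the free group $F_1$, and $g=1$.
\end{proof}

\section{The subgroups}\label{sec:subgroups}

\subsection{The Tits alternative}

We keep the notation of Section \ref{sec:three}. For $w\in F$, let $\ell(w)$ be the translation length of $w$ on $S$. If $w$ is conjugate in $F$ to a power of $a$ or $c$, then $\ell(w)=0$. Otherwise $w$ is conjugate in $F$ to a word
\begin{equation}\label{eq:word}
a^{p_1}c^{r_1}\cdots a^{p_s}c^{r_s},\qquad s\geq1,\quad p_j,r_j\neq0,
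\end{equation}
which is unique up to cyclic permutation. Then $\ell(w)=2s$, and the axis of the word \eqref{eq:word} contains $e$. We call the $p_j$ the \emph{$a$-exponents} of $w$, and the $r_j$ its \emph{$c$-exponents}. In particular, $\ell(w)$ is the same whether we regard $F$ as a subgroup of $L_i$ or of $L_{i+2}$.

\begin{lem}\label{lem:exponents}
Let $w\in F$ and $g\in L\setminus F$, and suppose that $w':=g^{-1}wg\in F$. Then $\ell(w)=\ell(w')$. If $\ell(w)>0$, then each $a$-exponent of $w$ is strictly smaller in absolute value than some $c$-exponent of $w$ or of $w'$.
\end{lem}

\begin{proof}
The first claim holds because $w$ and $w'$ are conjugate in $L$. For the second, we may multiply $g$ on either side by elements of $F$, conjugating $w$ and $w'$ accordingly. So assume that $w$ is the word \eqref{eq:word}. Its axis contains $e$ and lies in the $w$-invariant subtree $gFe$. Hence $g\in\gen bF$, and we may take $g=b^k$ with $k\neq0$.

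Compare the normal forms in $L$ of the two sides of $b^kw'=wb^k$. This shows that $w'=a^{p_1'}c^{r_1'}\cdots a^{p_s'}c^{r_s'}$ with non-zero exponents, and that there are integers $k_j,l_j$, with $k_0=k_s=k$, such that
$$b^{k_{j-1}}a^{p_j'}=a^{p_j}b^{l_j}\ \text{ in }P,\qquad b^{l_j}c^{r_j'}=c^{r_j}b^{k_j}\ \text{ in }Q\qquad(1\leq j\leq s).$$
Read these as equalities of affine maps. The slopes in $Q$ give $l_j=k_j$, and evaluating at $0$ gives
$$k_{j-1}=m_{i-1}^{p_j}\,k_j,\qquad r_j=m_i^{k_j}\,r_j'.$$
In particular no $k_j$ vanishes. If two non-zero integers have ratio $m^p$ with $m\geq2$, then one of them has absolute value at least $2^{|p|}>|p|$. Therefore
\[\max_j|p_j|<\max_j|k_j|<\max_j\max(|r_j|,|r_j'|).\qedhere\]
\end{proof}

We use two further standard facts. A torsion-free virtually cyclic group is cyclic. A group that acts on a tree without inversion, and has no non-abelian free subgroup, fixes a vertex, an end or a pair of ends (see \cite{PV} and \cite[Section 2]{CM}).

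\begin{proof}[Proof of Theorem C]
Let $G\leq H$ be non-cyclic, with no non-abelian free subgroup. Whenever $G$ acts on a tree without inversion and without a fixed vertex, a subgroup $G_1$ of index at most $2$ fixes an end. Translation towards this end defines a homomorphism $G_1\to\bbZ$. Its kernel $G_0$ consists of the elliptic elements of $G_1$, each of which fixes a ray towards the end. As $G$ is not virtually cyclic, $G_0\neq1$.

A non-trivial element of $L_i$ fixes no ray of $S_i$, by Lemma \ref{lem:centre}. So if $G\leq L_i$, then $G$ fixes a vertex of $S_i$ and we are done. It is thus enough to show that $G$ fixes a vertex of $T_0$ or of $T_1$. Suppose that it does not, and take $G_0\leq G_1$ as above for the action on $T_1$.

Every finitely generated subgroup of $G_0$ fixes an edge, so it is free, and hence cyclic. For $y\in G_0$ fixing an edge $hF_1$, put $\ell(y):=\ell(h^{-1}yh)$. By Lemma \ref{lem:exponents} and the connectedness of $\Fix(y)$, this does not depend on the edge. Moreover $\ell(y^n)=|n|\,\ell(y)$. Choose $y\in G_0\setminus\{1\}$ with $\ell(y)$ minimal.

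Suppose that $\ell(y)=0$. Then $y$ is conjugate to a power of $a_0$ or $a_2$. By Corollary \ref{cor:generator}, there is a vertex $v$ of $T_0$ that is the only fixed vertex of every non-trivial power of $y$. For $h\in G_1$, the elements $y$ and $hyh^{-1}$ of $G_0$ have a common non-trivial power, so $hv=v$. Thus $G$ has a finite orbit in $T_0$ and so fixes a vertex, a contradiction.

Suppose that $\ell(y)>0$. By minimality, $y$ generates every cyclic subgroup of $G_0$ that contains it, so $G_0=\gen y$. As $G$ is not virtually cyclic, there is $t\in G_1\setminus G_0$. Replacing $t$ by $t^2$, we may assume that it commutes with $y$. Then $\Fix(y)$ is $t$-invariant, so it contains the axis of $t$. To each edge $hF_1$ of this axis, attach the exponents of $h^{-1}yh\in F_1$. This assignment is $t$-invariant, so only finitely many exponents occur. Choose one of largest absolute value, attached to an edge $hF_1$. By symmetry, assume that it is an $a_0$-exponent. The other edge of the axis at the vertex $hL_1$ is $hgF_1$ for some $g\in L_1\setminus F_1$. Lemma \ref{lem:exponents} provides a larger exponent on one of these two edges, a contradiction.

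Finally, $\bbZ^2$ does not embed in $B_i$. Indeed, an abelian subgroup of $B_i$ either consists of translations, and is locally cyclic, or fixes a point of the line, and is cyclic.
\end{proof}

\subsection{The intersection graph}

\begin{proof}[Proof of Theorem D]
Write $H_u$ for the stabiliser of a vertex $u$ of $X^{(1)}$. Since $B_{i-1}\cap B_i=\gen{a_i}$, an edge from $u$ to $v$ is determined by its endpoints, and its stabiliser is $H_u\cap H_v$. This cyclic group is distorted in $H_u$ and undistorted in $H_v$.

We claim that if $u\neq v$ and $H_v$ contains a non-trivial translation of $H_u$, then there is an edge from $u$ to $v$. By conjugating and renumbering, we may assume that $u=B_0$ and that the translation is $a_1^p$. Write $v=hB_j$. In $T_1$, the group $H_v$ fixes $hL_1$ if $j\in\{0,1\}$, and $hL_3$ otherwise. Corollary \ref{cor:generator} gives $j\in\{0,1\}$ and $h\in L_1$. So $v$ is a vertex of $S_1$ fixed by $a_1^p$, whose centre is $u$. By Lemma \ref{lem:centre}, $v=gB_1$ for some $g\in B_0$, which proves the claim.

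Let $u\neq v$. If $H_u\cap H_v$ contains no non-trivial translation of $H_u$, then taking slopes shows that it is cyclic and undistorted in $H_u$. By the claim, $H_u\cap H_v$ is therefore always cyclic, and it is distorted in $H_u$ exactly when there is an edge from $u$ to $v$. In particular no $H_u$ is contained in another. By Theorem C, every subgroup isomorphic to some $BS(1,n)$, $n\geq 2$, lies in some $H_u$. Hence $u\mapsto H_u$ is an equivariant bijection on vertices, and it matches the directed edges.
\end{proof}

\end{document}
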